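\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mgg}{\mathcal M_{\Gm}^{\Gm}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Btop}{B_f^{\mathrm{top}}}
\newcommand{\Bmot}{B_f^{\mathrm{mot}}}
\newcommand{\BN}{B_f^{\mathrm{Newton}}}
\newcommand{\Fgen}{F_{\mathrm{gen}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
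\DeclareMathOperator{\mes}{mes}

\title[Newton transformations, polar curves and bifurcation sets]
{Newton transformations, polar curves\\ and\\ bifurcation sets of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of Cassou-Nogu\`es and Raibaut that the topological, Newton and motivic bifurcation sets of a complex polynomial in two variables coincide. We compare each of the three sets with the limits of the polynomial along the branches at infinity of a polar curve. No motivic zeta function has to be computed along Newton polygons, and the assumption of isolated singularities is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f:\C^2\to\C$ be a polynomial function and let $\disc(f)$ be its finite set of critical values. The values near which $f$ is not a trivial $C^\infty$ fibration form the \emph{topological bifurcation set} $\Btop$. As $f$ is not proper, this set can be larger than $\disc(f)$, and H\`a and L\^e showed in \cite{HL} that it is detected by the Euler characteristic of the fibers. Building on constructions of Denef--Loeser \cite{DL} and Guibert--Loeser--Merle \cite{GLM}, Raibaut attached in \cite{Rai} to each value $a$ a motive $S_{f,a}^\infty$, the \emph{motivic nearby cycles at infinity}. Adding to $\disc(f)$ the values where this motive is not zero gives the \emph{motivic bifurcation set} $\Bmot$, which contains $\Btop$ by a result of Fantini and Raibaut \cite{FR}.

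In \cite{CR}, Cassou-Nogu\`es and Raibaut read a third set $\BN$ on the Newton algorithm at infinity of $f$. Extending the result of N\'emethi and Zaharia \cite{NZ} on non degenerate curves, they proved in \cite[\S 3.2.5]{CR} that
\[
\Btop=\BN=\Bmot
\]
whenever $f$ depends on both variables and has isolated singularities. Their proof first computes the motivic zeta functions along all the Newton polygons of the algorithm. The inclusion $\BN\subset\Btop$ then comes from a study of signs in a Kouchnirenko type formula, and $\Bmot\subset\BN$ from cancellations in the Grothendieck ring, checked by induction on the algorithm. They obtained a local analogue for rational functions in \cite{CR2}.

In this article we prove these equalities without those computations, and without any assumption on the singularities of $f$ (Theorem \ref{main}). We choose a linear form $\ell$ such that the map $(\ell,f)$ is finite, and we consider the set $\Lambda$ of finite limits of $f$ along the branches at infinity of the critical curve of this map. Each of the three sets turns out to be $\disc(f)\cup\Lambda$.

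More precisely, each dicritical face of the algorithm gives a chart in which $f=Q(t)+s(\cdots)$, the line $s=0$ being at infinity, and the Newton non generic values of the face are the critical values of $Q$. Every arc going to infinity along which $f$ is bounded lifts to one of these charts (Lemma \ref{lifting}), and a Jacobian determinant shows that the critical curve reaches $s=0$ exactly at the zeros of $Q'$. This settles the case of $\BN$. Next, let $a$ be a regular value. If $a$ is in $\Lambda$, the Riemann--Hurwitz formula shows that the Euler characteristic of the fibers jumps at $a$, so that $a$ is in $\Btop$ and in $\Bmot$. If not, $(\ell,f)$ is an unramified covering near $(\infty,a)$, and its normalization shows at once that $a$ is in neither set.

The topological ingredients are classical. The polar criterion for atypical values is due to H\`a \cite{Ha} and Krasi\'nski (see \cite[\S 1]{CK}). The count by the Riemann--Hurwitz formula can be found in \cite{GP}, and the description of typical values on a compactification in the work of L\^e and Weber \cite{LW}. The closest precedents for the Newton part are the description of atypical values as critical values of leading polynomials of Newton--Puiseux series, by Nguyen Van Chau \cite{Chau} (see also \cite[Lemma 4]{Chau2}), and the criterion on dicritical edges of Artal Bartolo, Luengo and Melle-Hern\'andez \cite[\S 2]{ALM}. Locating polar branches at the zeros of the derivative of a leading polynomial goes back to Kuo and Lu \cite{KL}. Our contribution is to apply these ideas directly to the algorithm of \cite{CR}, in the given coordinates, and to observe that the same polar curve decides the vanishing of $S_{f,a}^\infty$ for a regular value $a$.

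Finally, all that we need from these works is proved below. Apart from standard facts on curves and surfaces and Ehresmann's theorem, we only use the two results on which the definition of $S_{f,a}^\infty$ rests, namely its expression on a normal crossing model \cite{GLM} and its independence of the compactification \cite{Rai}. From \cite{CR} we take only definitions. The explicit formulas for motives given there are neither used nor reproved here.

\section{Newton algorithms}

In the whole article, $f$ is a polynomial of $\C[x,y]$ of degree $d$ which belongs neither to $\C[x]$ nor to $\C[y]$. We write $F_c$ for the fiber $f^{-1}(c)$, $\Fgen$ for a general fiber, and $\chi$ for the Euler characteristic.

\subsection{Newton algorithm at infinity}

We recall the algorithm of \cite[\S 1]{CR}, in notations which treat its first step like the following ones.

\begin{defn}[Face polynomials, roots and Newton transformations]
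Let $h=\sum c_{\alpha,\beta}v^\alpha w^\beta$ be a non zero element of $\C[v^{-1},v,w]$. A \emph{weight} is a pair $(p,q)$ of coprime integers with $p>0$. We write $\m(p,q)$ for the minimum of $p\alpha+q\beta$ over the monomials of $h$. The \emph{face polynomial} $h_{p,q}$ is the sum of the terms where this minimum is reached.

The zero set of $h_{p,q}$ in $(\C^*)^2$ is a finite union of curves $w^p=\mu v^q$, called \emph{roots}. It is empty if and only if $h_{p,q}$ is a monomial. On each root we mark a point $(\xi,\eta)$, so that the root is the set of points $(\lambda^p\xi,\lambda^q\eta)$ with $\lambda$ in $\C^*$. The \emph{Newton transformation} attached to the root is
\begin{equation}\label{sigma}
\sigma(v_1,w_1)=\big(\xi v_1^p,\ v_1^q(w_1+\eta)\big).
\end{equation}
The term of lowest order in $v_1$ of $h\circ\sigma$ is
\begin{equation}\label{lowest}
v_1^{\m(p,q)}\,h_{p,q}(\xi,w_1+\eta)\neq 0.
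\end{equation}
\end{defn}

\begin{defn}[Newton charts]
The two \emph{initial charts} are the maps from $\C^*\times\C$ to $\C^2$ given by
\[
\Sigma_x(v,w)=(1/v,w)\quad\text{and}\quad\Sigma_y(v,w)=(w,1/v).
\]
For a chart $\Sigma$ we set $f_\Sigma=f\circ\Sigma$. The \emph{successors} of $\Sigma$ are the charts $\Sigma\circ\sigma$, where $\sigma$ is attached to a root of $f_\Sigma$ for an admissible weight $(p,q)$. The \emph{admissible} weights are all the weights for $\Sigma_x$, those with $q\geq0$ for $\Sigma_y$, and those with $q>0$ for a non initial chart. A \emph{Newton chart} is a chart obtained from an initial one by passing finitely many times, possibly zero, to a successor.
\end{defn}

\begin{defn}[Newton algorithm at infinity]
The \emph{Newton algorithm at infinity} starts from the initial charts and computes successors repeatedly. It stops at a non initial chart $\Sigma$ when $f_\Sigma$ is a \emph{base case}, that is, has the form
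\[
u\,v^Nw^\nu\quad\text{or}\quad u\,v^N(w-\mu v^q+g)^\nu.
\]
Here $u$ is a unit of $\C[[v,w]]$, $N\in\Z$, $\nu,q\in\mathbb N$, $\mu\in\C^*$, and $g$ is a polynomial whose monomials $v^\alpha w^\beta$ satisfy $\alpha+q\beta>q$.
\end{defn}

\subsection{Dicritical faces and Newton bifurcation set}

\begin{defn}[Dicritical face, Newton non generic values]\label{dicritical}
An element $h$ of $\C[v^{-1},v,w]$ has a \emph{dicritical face} of weight $(p,q)$ if $q>0$, $\m(p,q)=0$ and $h_{p,q}$ is not constant. Then $h_{p,q}=P(v^{-q}w^p)$ for a non constant polynomial $P$ in one variable. The face is \emph{smooth} if $p=1$. Its \emph{Newton non generic values} are the critical values of $P$, together with $P(0)$ if the face is not smooth.
\end{defn}

\begin{defn}[Newton bifurcation set]
The set $\BN$ consists of $\disc(f)$ and of the Newton non generic values of the dicritical faces of the $f_\Sigma$, where $\Sigma$ runs over the charts visited by the algorithm, including the initial ones.
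\end{defn}

\begin{rem}[Comparison with the notations of \cite{CR}]
Consider an edge of the convex hull of the support of $f$, with primitive exterior normal vector $(p,q)$. It appears in $\Sigma_x$ with the weight $(p,-q)$ if $p>0$, and in $\Sigma_y$ with the weight $(q,-p)$ if $p\leq0<q$. So the successors of the initial charts are the Newton transformations at infinity of \cite{CR}. In the same way, the dicritical faces of $f_{\Sigma_x}$ and $f_{\Sigma_y}$ are the dicritical faces at infinity of $f$, and those of the other $f_\Sigma$ are the local dicritical faces, with the same polynomials $P$ and the same notion of smoothness.

In \cite{CR} the marked points are fixed by B\'ezout relations, but any choice will do. If the support of $f$ lies on a line of negative slope, the transforms at infinity are all base cases, and by Lemma \ref{stopping} below it makes no difference whether they are performed.
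\end{rem}

\subsection{Dicritical charts and arcs}

\begin{defn}[Dicritical chart]\label{chart}
Let $\Sigma$ be any Newton chart such that $h=f_\Sigma$ has a dicritical face, with weight $(p,q)$ and polynomial $P$. The associated \emph{dicritical chart} is the map $\Psi(s,t)=\Sigma(s^p,s^qt)$ from $\C^*\times\C$ to $\C^2$. As $\m(p,q)=0$, we have
\begin{equation}\label{Q}
f\circ\Psi\in Q_\Psi(t)+s\,\C[s,t],\quad\text{where}\quad Q_\Psi(t)=h_{p,q}(1,t)=P(t^p).
\end{equation}
Since $Q_\Psi'(t)=pt^{p-1}P'(t^p)$, \emph{the Newton non generic values of the face are the critical values of $Q_\Psi$}.
\end{defn}

\begin{rem}\label{etale}
For a Newton chart or a dicritical chart, the Jacobian determinant is a non zero monomial in the first variable, and one of the two components is a non zero monomial of negative degree in that variable. Indeed, this holds for the initial charts, and it is preserved by composition with a map of the form \eqref{sigma}, even when $\eta=0$. Thus a dicritical chart $\Psi$ is a local biholomorphism, and $\Psi(s,t)$ goes to infinity when $s$ goes to $0$.
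\end{rem}

The following lemma allows us to forget the stopping rule.

\begin{lem}[Base cases]\label{stopping}
Let $\Sigma$ be a non initial Newton chart such that $f_\Sigma$ is a base case. The Newton non generic values coming from $\Sigma$ and from its iterated successors belong to $\disc(f)$. Consequently,
\begin{equation}\label{BNewton}
\BN=\disc(f)\cup\bigcup_\Psi\{\text{critical values of }Q_\Psi\},
\end{equation}
where $\Psi$ runs over all the dicritical charts.
\end{lem}

\begin{proof}
By the Weierstrass preparation theorem, a base case can be written
\begin{equation}\label{base}
h=u\,v^N(w-\psi(v))^\nu
\end{equation}
with $u$ a unit of $\C[[v,w]]$, $\psi$ in $v\C[[v]]$ and $\nu\geq0$. For a weight with $q>0$, the face polynomial is $u(0,0)v^NL^\nu$, where $L$ is a monomial in $v$, or $w$, or $w-\mu v^q$ with $\mu\neq0$ and $p=1$. Only the last case can give a root. In that case $\eta=\mu\xi^q$, so $(w-\psi)\circ\sigma=v_1^q(w_1-\psi_1(v_1))$ with $\psi_1(0)=0$. Hence the form \eqref{base} passes to successors.

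If such an $h$ has a dicritical face, then $Q_\Psi$ is a constant multiple of some $(t-t_0)^\nu$. It has no critical value unless $\nu\geq2$, and then its only critical value is $0$. When $\nu\geq2$, the function $h$ and its partial derivatives vanish at $(v,\psi(v))$. By Remark \ref{etale}, the polynomials $f$, $\partial f/\partial x$ and $\partial f/\partial y$ then have a common zero over the field $\C((v))$, hence over $\C$ by the Nullstellensatz. So $0$ belongs to $\disc(f)$.
\end{proof}

An \emph{arc going to infinity} is a pair $\varphi(\tau)$ of convergent Laurent series, at least one of which has a pole at $\tau=0$. We agree that $\ord 0=+\infty$.

\begin{lem}[Lifting of arcs]\label{lifting}
Let $\varphi$ be an arc going to infinity such that $f(\varphi(\tau))$ has no pole. There are a dicritical chart $\Psi$, an integer $e\geq1$ and convergent power series $s(\tau)\neq0$ and $t(\tau)$ such that
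\[
s(0)=0\quad\text{and}\quad\varphi(\tau^e)=\Psi(s(\tau),t(\tau)).
\]
\end{lem}

\begin{proof}
We call \emph{lift} an expression $\varphi(\tau)=\Sigma(v(\tau),w(\tau))$, with $\Sigma$ a Newton chart and $v$, $w$ convergent Laurent series, such that
\begin{itemize}
\item $0<\ord v<\infty$, with $\ord w\geq0$ if $\Sigma=\Sigma_y$ and $\ord w>0$ if $\Sigma$ is not initial;
\item $h=f_\Sigma$ has a pole along $v=0$, whose order is denoted by $M>0$.
\end{itemize}
As $f$ depends on both variables, there is a lift in $\Sigma_x$ if the first component of $\varphi$ has a pole, and in $\Sigma_y$ otherwise. Given a lift, we distinguish two cases.

\emph{Case 1: no monomial of $h$ has a pole along $(v(\tau),w(\tau))$.} Each monomial $v^\alpha w^\beta$ of $h$ with $\alpha<0$ then satisfies $\beta>0$ and $-\alpha/\beta\leq\ord w/\ord v$. Such monomials exist since $M>0$. Let $q/p$ be the largest of the numbers $-\alpha/\beta$, in lowest terms. Then $h$ has a dicritical face of weight $(p,q)$, and $p\ord w\geq q\ord v$. We conclude by taking $e=p$, a $p$-th root $s(\tau)$ of $v(\tau^p)$, and $t(\tau)=w(\tau^p)/s(\tau)^q$.

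\emph{Case 2: some monomial of $h$ has a pole along $(v(\tau),w(\tau))$.} Then $w\neq0$, for otherwise $f(\varphi)=h(v,0)$ would have a pole. We write $(\ord v,\ord w)=k(p,q)$ with $k\geq1$ and $(p,q)$ a weight. This weight is admissible and $\m(p,q)<0$. The coefficient of $\tau^{k\m(p,q)}$ in $f(\varphi)$ is zero, and it is the value of $h_{p,q}$ at the pair of leading coefficients of $v$ and $w$. So this pair is $(\lambda^p\xi,\lambda^q\eta)$, where $(\xi,\eta)$ is the marked point of a root. Let $\sigma$ be the associated transformation, let $v_1=\lambda\tau^k+\cdots$ be a $p$-th root of $v/\xi$, and let $w_1=wv_1^{-q}-\eta$. Then $\ord w_1>0$, and $\varphi=(\Sigma\circ\sigma)(v_1,w_1)$ is a new lift, with pole order $M_1=-\m(p,q)$ by \eqref{lowest}.

Suppose that Case 2 occurs in a non initial chart, so that $q>0$. As $h_{p,q}$ is not a monomial, it has a term $v^\alpha w^\beta$ with $\beta>0$. Hence $M_1=-p\alpha-q\beta<pM$, that is,
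\[
M_1\ord v_1<M\ord v.
\]
Both sides are positive integers, so Case 1 is reached after finitely many steps.
\end{proof}

\begin{example}[Broughton's polynomial]
For $f=x(xy-1)$, the polynomial $f_{\Sigma_y}=v^{-1}w^2-w$ has a dicritical face of weight $(2,1)$, whose polynomial $P$ is the identity. We get $\Psi(s,t)=(st,s^{-2})$ and $f\circ\Psi=t^2-st$. The value $0$, which is Newton non generic because the face is not smooth, appears as the critical value of $Q_\Psi=t^2$.
\end{example}

\section{Motivic nearby cycles at infinity}

\subsection{Motivic setting}

Let $\mgg$ be the localized Grothendieck ring of complex varieties over $\Gm$ with a monomial $\Gm$-action \cite[\S 2]{GLM}. Taking the Euler characteristic of the fiber over $1$ defines a ring morphism $\tilde\chi:\mgg\to\Z$.

\begin{defn}[Compactifications]
A \emph{compactification} of $f$ is a variety $X$ which contains $\C^2$ as a dense open subset, with a proper map $\hat f:X\to\PP^1$ extending $f$. We set $X_\infty=X\setminus\C^2$. The compactification is \emph{adapted} to a value $a\in\C$ if $X$ is smooth and projective and $X_\infty\cup\hat f^{-1}(a)$ is a divisor with simple normal crossings. By resolution of singularities of surfaces, an adapted compactification exists for every $a$ outside $\disc(f)$.
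\end{defn}

\begin{defn}[Motivic nearby cycles at infinity {\cite[\S 4]{Rai}}]
Let $X$ be a compactification of $f$ and let $a\in\C$. Let $X_n^\delta$ be the set of formal arcs of $X$ with origin in $X_\infty$, along which $\hat f-a$ has order $n$, and whose order of contact with $X_\infty$ is at most $n\delta$. It is mapped to $\Gm$ by the leading coefficient of $\hat f-a$. Writing $\mes$ for the motivic measure, one sets, for $\delta$ large,
\[
S_{f,a}^\infty=-\lim_{T\to\infty}\sum_{n\geq1}\mes(X_n^\delta)\,T^n\in\mgg.
\]
This limit exists and depends neither on $\delta$ \cite[Proposition 3.8]{GLM} nor on $X$ \cite[Th\'eor\`eme 4.2]{Rai}.
\end{defn}

\subsection{Computation on an adapted compactification}

\begin{notations}
Let $X$ be adapted to $a$. Let $E=\sum E_i$ be the reduced divisor $X_\infty\cup\hat f^{-1}(a)$, and let $N_i\geq0$ be the multiplicity of the component $E_i$ in the fiber of $\hat f$ over $a$. For a set $I$ of indices, let $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$. Let $U_I$ be the fiber product over $E_I^\circ$ of the normal bundles of the $E_i$, $i\in I$, with their zero sections removed. If $N_i>0$ for all $i$ in $I$, the function $\hat f-a$ induces a map $U_I\to\Gm$. In local fiber coordinates $(z_i)$, this map is the product of $\prod z_i^{N_i}$ and an invertible function on the base \cite[\S 3.4]{GLM}.
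\end{notations}

The next statement is \cite[Proposition 3.8]{GLM} for the function $\hat f-a$ and the open subset $\C^2$ of $X\setminus\hat f^{-1}(\infty)$, restricted to $X_\infty$.

\begin{thm}[Guibert--Loeser--Merle]
If $X$ is adapted to $a$, then
\begin{equation}\label{GLM}
S_{f,a}^\infty=\sum_I(-1)^{|I|-1}[U_I\to\Gm],
\end{equation}
where the sum is over the sets $I$ such that $N_i>0$ for all $i\in I$ and $E_i\subset X_\infty$ for at least one $i\in I$.
\end{thm}

The second point of the following corollary is the case of curves of \cite[Theorem 3.3]{FR}. It is a global form of A'Campo's formula \cite{AC}, and on a surface it follows from adjunction.

\begin{cor}[Vanishing and Euler characteristic]\label{motivic}
Let $a$ be a value outside $\disc(f)$.
\begin{enumerate}
\item If, in some compactification adapted to $a$, no component of $\hat f^{-1}(a)$ lies in $X_\infty$, then $S_{f,a}^\infty=0$.
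\item We have $\tilde\chi(S_{f,a}^\infty)=\chi(\Fgen)-\chi(F_a)$.
\end{enumerate}
\end{cor}

\begin{proof}
Under the assumption of (1), the sum \eqref{GLM} is empty.

For (2), we take any adapted compactification. The fiber of $U_I$ over $1$ is an unramified covering of degree $N_i$ of $E_i^\circ$ if $I=\{i\}$, and a finite disjoint union of copies of $\C^*$ if $|I|=2$. The components of $\hat f^{-1}(a)$ which are not in $X_\infty$ have multiplicity one, and their strata $E_i^\circ$ form a partition of the smooth curve $F_a$. So \eqref{GLM} gives
\[
\tilde\chi(S_{f,a}^\infty)+\chi(F_a)=\sum_iN_i\,\chi(E_i^\circ).
\]
Let $K$ be a canonical divisor of $X$. The adjunction formula gives $(K+E)\cdot E_i=-\chi(E_i^\circ)$. A general fiber $Z$ of $\hat f$ is smooth and transverse to $E$, with $Z^2=0$ and $Z\setminus E=\Fgen$, so adjunction also gives $(K+E)\cdot Z=-\chi(\Fgen)$. As $Z$ is linearly equivalent to $\sum N_iE_i$, the right hand side above is $\chi(\Fgen)$.
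\end{proof}

\section{Bifurcation sets and the polar curve}

\subsection{Topological bifurcation set, motivic bifurcation set, polar values}

\begin{defn}[Topological and motivic bifurcation sets]
A value $a\in\C$ lies outside $\Btop$ if and only if $f$ is a trivial $C^\infty$ fibration over a neighborhood of $a$. The set $\Bmot$ is $\disc(f)\cup\{a\in\C\mid S_{f,a}^\infty\neq0\}$.
\end{defn}

\begin{defn}[Polar curve and polar values]
We fix auxiliary linear coordinates $(\ell,z)$ on $\C^2$ in which $f$ is monic of degree $d$ in $z$. The Newton algorithm is still performed in the coordinates $(x,y)$. The map $(\ell,f):\C^2\to\C^2$ is finite of degree $d$, in particular proper. Its critical locus is the \emph{polar curve}
\[
\Gamma=\{J=0\},\quad\text{where}\quad J=\partial f/\partial z.
\]
A \emph{polar value} is a finite limit of $f$ along a sequence of points of $\Gamma$ which goes to infinity. We denote the set of polar values by $\Lambda$.
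\end{defn}

\begin{rem}\label{branches}
Outside a compact set, $\Gamma$ is a finite union of branches, each parametrized by an arc going to infinity. So $\Lambda$ is the set of finite limits of $f$ along these arcs. In particular it is finite.
\end{rem}

\subsection{Equality of the three bifurcation sets}

\begin{thm}\label{main}
For every polynomial $f$ of $\C[x,y]$ which depends on both variables, with isolated singularities or not, we have
\[
\Btop=\BN=\Bmot=\disc(f)\cup\Lambda.
\]
\end{thm}

\begin{proof}
We use the three propositions proved in subsection \ref{complement}. Formula \eqref{BNewton} and Proposition \ref{newtonpolar} give $\BN=\disc(f)\cup\Lambda$.

The set $\disc(f)$ is contained in $\Bmot$ by definition, and in $\Btop$ because a trivial $C^\infty$ fibration is a submersion. Let $a$ be a value outside $\disc(f)$. If $a\in\Lambda$, then $\chi(F_a)\neq\chi(\Fgen)$ by Proposition \ref{jump}. Hence $a\in\Btop$, and $a\in\Bmot$ by Corollary \ref{motivic}\,(2). If $a\notin\Lambda$, then $a$ belongs to neither set by Proposition \ref{trivial}.
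\end{proof}

\subsection{Complement of the proof of Theorem \ref{main}}\label{complement}

\subsubsection{The polar curve in a dicritical chart}

\begin{prop}\label{newtonpolar}
A value belongs to $\Lambda$ if and only if it is a critical value of $Q_\Psi$ for some dicritical chart $\Psi$.
\end{prop}

\begin{proof}
A polynomial in two variables has no isolated zero. We will use twice the following consequence: if a polynomial of $\C[s,t]$ is not divisible by $s$, each of its zeros $(0,t_0)$ is a limit of zeros with $s\neq0$.

Let $\Psi$ be a dicritical chart and let $H=f\circ\Psi$. By \eqref{Q}, $H$ is a polynomial and $H(0,t)=Q_\Psi(t)$. We write $\ell\circ\Psi=s^{-n}A(s,t)$, with $n\in\Z$ and $A$ a polynomial not divisible by $s$. When $(s,t)$ tends to any point $(0,t_0)$ with $s\neq0$, the point $\Psi(s,t)$ goes to infinity (Remark \ref{etale}) while $H$ stays bounded. As $(\ell,f)$ is proper, $\ell\circ\Psi$ goes to infinity. It follows that $n>0$, and that $A(0,t_0)\neq0$ for every $t_0$.

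The Jacobian determinant of $(\ell,f)\circ\Psi=(s^{-n}A,H)$ is $s^{-n-1}G$, where
\[
G=(sA_s-nA)H_t-sA_tH_s,\quad\text{so that}\quad G(0,t)=-n\,A(0,t)\,Q_\Psi'(t).
\]
Since $Q_\Psi$ is not constant, $G$ is not divisible by $s$. Since $\Psi$ is a local biholomorphism, $\Psi^{-1}(\Gamma)$ is the set $\{G=0,\ s\neq0\}$. We obtain
\begin{equation}\label{key}
(0,t_0)\ \text{lies in the closure of}\ \Psi^{-1}(\Gamma)\iff Q_\Psi'(t_0)=0.
\end{equation}

If $Q_\Psi'(t_0)=0$, we take a sequence of $\Psi^{-1}(\Gamma)$ converging to $(0,t_0)$. Its image is a sequence of $\Gamma$ going to infinity, along which $f$ tends to $Q_\Psi(t_0)$. So $Q_\Psi(t_0)\in\Lambda$.

Conversely, let $a\in\Lambda$. By Remark \ref{branches}, $a$ is the limit of $f$ along an arc of $\Gamma$ going to infinity. Lemma \ref{lifting} lifts this arc to a dicritical chart $\Psi$. The lifted arc lies in $\Psi^{-1}(\Gamma)$ and converges to a point $(0,t_0)$. Then $Q_\Psi(t_0)=a$ by \eqref{Q}, and $Q_\Psi'(t_0)=0$ by \eqref{key}.
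\end{proof}

\subsubsection{Euler characteristic of the smooth fibers}

\begin{prop}\label{jump}
If $a\in\Lambda\setminus\disc(f)$, then $\chi(F_a)>\chi(\Fgen)$.
\end{prop}

\begin{proof}
Let $c$ be any value outside $\disc(f)$. The curve $F_c$ is smooth and $\ell:F_c\to\C$ is finite of degree $d$. The vector field $J\,\partial_\ell-(\partial f/\partial\ell)\,\partial_z$ is tangent to $F_c$, has no zero on it, and maps $\ell$ to $J$. So the ramification divisor of $\ell$ on $F_c$ is cut out by $J$. In particular $F_c\cap\Gamma$ is finite, and the Riemann--Hurwitz formula reads
\[
\chi(F_c)=d-i(J,f-c),
\]
where $i$ denotes the number of intersection points in $\C^2$, counted with multiplicities.

We count these points on $\Gamma$. Let $J_k$ be the irreducible factors of $J$, with multiplicities $m_k$, and let $f_k$ be the rational function induced by $f$ on the smooth projective model of $\{J_k=0\}$. If $f_k$ is constant, its value lies in $\disc(f)$, by the finiteness just proved. Such a component contributes neither to $i(J,f-c)$ nor to $\Lambda\setminus\disc(f)$, and we discard it. For the other components,
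\[
i(J_k,f-c)=\deg f_k-r_k(c),
\]
where $r_k(c)\geq0$ is the number of zeros of $f_k-c$ at the points at infinity, counted with multiplicities. Hence
\[
\chi(F_c)=\Big(d-\sum_km_k\deg f_k\Big)+\sum_km_k\,r_k(c).
\]
The first term does not depend on $c$. By Remark \ref{branches}, the second one is positive if $c$ is in the finite set $\Lambda$, and zero otherwise.
\end{proof}

\subsubsection{A compactification near a non polar value}

\begin{prop}\label{trivial}
If $a\notin\disc(f)\cup\Lambda$, then $f$ is a trivial $C^\infty$ fibration over a neighborhood of $a$, and $S_{f,a}^\infty=0$.
\end{prop}

\begin{proof}
There are an open disc $D$ centered at $a$ and disjoint from $\disc(f)$, and a number $R>0$, such that $|\ell|\leq R$ on $\Gamma\cap f^{-1}(D)$. Let
\[
\pi=(\hat\ell,\hat f):Y\longrightarrow\PP^1\times\PP^1
\]
be the normalization of $\PP^1\times\PP^1$ in the field extension $\C(\ell,f)\subset\C(x,y)$. As $(\ell,f)$ is finite and $\C^2$ is normal, we have $\pi^{-1}(\C\times\C)=\C^2$. So $Y$ is a projective compactification of $f$.

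Let $W=\{|\ell|>R\}\subset\C$. Over $W\times D$, whose fundamental group is $\Z$, the map $\pi$ is a finite unramified covering. Each connected component of this covering is therefore isomorphic, for some $e\geq1$, to
\[
\{0<|\zeta|<R^{-1/e}\}\times D\longrightarrow W\times D,\qquad(\zeta,c)\longmapsto(\zeta^{-e},c).
\]
By Riemann's extension theorem, a normal finite covering of a complex manifold is determined by its restriction to the complement of a hypersurface. Hence $\pi^{-1}((W\cup\{\infty\})\times D)$ is the disjoint union of the bidiscs $\{|\zeta|<R^{-1/e}\}\times D$, and in each of them
\[
Y_\infty=\{\zeta=0\}\quad\text{and}\quad\hat f(\zeta,c)=c.
\]
These bidiscs and $f^{-1}(D)$ cover $\hat f^{-1}(D)$. Thus, over $D$, the surface $Y$ and the curve $Y_\infty$ are smooth, and both $\hat f$ and its restriction to $Y_\infty$ are proper submersions.

By Ehresmann's theorem for pairs, $\hat f$ is trivial near $a$ on the pair $(Y,Y_\infty)$, and so $f$ is trivial near $a$. Moreover, we can resolve the singularities of the pair $(Y,Y_\infty)$ without modifying $\C^2\cup\hat f^{-1}(D)$. This gives a compactification adapted to $a$ in which no component of $\hat f^{-1}(a)$ lies at infinity. So $S_{f,a}^\infty=0$ by Corollary \ref{motivic}\,(1).
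\end{proof}

\end{document}
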